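\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[top=2.7cm, bottom=2.7cm, left=2.7cm, right=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand\bC{{\mathbb C}}
\newcommand\CH{{\mathcal H}}
\newcommand\CB{{\mathcal B}}
\newcommand\FT{\mathcal{FT}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\proj{\operatorname{proj}}
\newcommand\triv{\mathsf{triv}}
\newcommand\sgn{\mathsf{sgn}}
\newcommand\refl{\mathsf{refl}}
\newcommand\Irr{\mathsf{Irr}}
\newcommand\el{\mathsf{ell}}
\newcommand\res{\mathsf{res}}
\newcommand\St{\mathsf{St}}

\numberwithin{equation}{section}

\begin{document}

\title[Parahoric fixed vectors and the Fourier transform for $G_2$]{On parahoric fixed vectors and the elliptic nonabelian Fourier transform for $p$-adic $G_2$}
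\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ciubotaru and Opdam that parahoric restriction intertwines the two elliptic nonabelian Fourier transforms of the $p$-adic group $G_2$. Only the hyperspecial restriction is computed. The other two vertices are deduced from it by a dimension count, and no entry of a Fourier matrix is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The purpose of this paper is to simplify the proof of the main theorem of \cite{CO}. We first sketch the argument; the notation is explained in Sections \ref{s:gen} and \ref{s:unip}, and the proof is in Section \ref{s:main}.

\smallskip

Let $G$ be the split $p$-adic group of type $G_2$. Its elliptic unipotent space $\overline R_u(G)_\el$ has a basis formed by the Steinberg representation and eight square integrable representations $\pi_m$, indexed by Lusztig's set $M(S_3)$. The same set indexes a family of unipotent characters $\rho_m$ of $G_2(\mathbb F_q)$. Thus Lusztig's Fourier transform can be applied either before or after restricting to the maximal parahoric subgroups, and the theorem asserts the commutativity of
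\begin{equation}\label{diagram}
\xymatrixcolsep{5pc}\xymatrix{
\overline R_u(G)_\el \ar[d]_{\res_{u,\el}} \ar[r]^{\FT^{\vee}_{u,\el}} &\overline R_u(G)_\el \ar[d]^{\res_{u,\el}}\\
\overline\CH(G)^\el_u \ar[r]_{\FT_{u,\el}} &\overline\CH(G)^\el_u.
}
\end{equation}

The actions of $S_3$ on one point and on three points define two Fourier invariant functions $a$ and $b$ on $M(S_3)$. At the hyperspecial vertex, $\pi_m$ restricts to $\rho_m+a(m)\St$, and this formula is compatible with the Fourier transform because $a$ is invariant. The other two vertices have type $A$, so the restrictions there are determined by the dimensions of the spaces of parahoric fixed vectors. Now the Iwahori fixed space of $\pi_m$ is the sum of the fixed spaces attached to the three walls of the alcove. By the hyperspecial formula and one braid relation, the whole space has dimension $2a+b$ and the summands have dimensions $a$, $a$, $b$. The sum is therefore direct, and no maximal parahoric subgroup fixes a nonzero vector. So all the dimensions are Fourier invariant, and the theorem follows.

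\smallskip

A diagram of this kind first appeared in the work of M\oe glin and Waldspurger \cite{MW} on $SO(2n+1)$. For $G_2$, the proof in \cite{CO} tabulates the restrictions at all three vertices from the known structure of the Hecke algebra modules, projects them onto orthonormal elliptic bases, and checks an identity of $9\times 9$ matrices. Following Waldspurger \cite{Wa}, Ciubotaru \cite{Ci} replaced the matrices by the flip $(s,h)\mapsto(h,s)$ on commuting pairs. Starting from the restriction tables of Reeder \cite{Re}, he verified the hyperspecial identity, without elliptic projection, for all split adjoint exceptional groups. The unprojected identity at all maximal compact subgroups is studied by Aubert, Ciubotaru and Romano \cite{ACR1,ACR2}, and \cite{ACR2} quotes the elliptic case of $G_2$ from \cite{Ci}.

Our argument also gives the unprojected identity at every vertex. What is new is the deduction of the nonhyperspecial cases from the hyperspecial one, which removes the need for restriction tables or for models of the affine Hecke algebra modules. As in \cite{Re}, the hyperspecial restriction comes from the general relation between Kazhdan--Lusztig parameters and Springer representations. We do not use the isometry property of $\res_{u,\el}$ or the theory of character sheaves.

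Two ingredients have earlier sources. Lemma \ref{l:fixed} is a known consequence of the description of the Fourier transform as a flip, and the invariance of $a$ and $b$ is also a case of Lusztig's results on left cells \cite[Chapter 12]{orange}. The decomposition according to the walls of the alcove is built into the $W$-graph representations of Lusztig \cite{L-ex}; here it is obtained by counting.

\medskip

\noindent{\bf General notation.} We write $Z_H(x)$ for the centralizer of $x$ in a group $H$, and a superscript for fixed points. If $H$ is finite, $\Irr~H$ is its set of irreducible characters and $\langle~,~\rangle_H$ is the character pairing.

\section{Generalities}\label{s:gen}
Let $\mathsf k$ be a $p$-adic field with residue field $\mathbb F_q$; there is no restriction on $p$ or $q$. Let $G=G_2(\mathsf k)$ and $G^\vee=G_2(\bC)$.

\subsection{Parahoric subgroups} Label the simple affine reflections $s_0,s_1,s_2$ so that $s_0s_1$, $s_0s_2$, $s_1s_2$ have orders $3$, $2$, $6$. The finite Weyl group is $W_0=\langle s_1,s_2\rangle$. The reflection $s_1$ is long for $G$ and short for $G^\vee$, and the reverse holds for $s_2$.

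For $J\subsetneq\{0,1,2\}$, let $P_J$ be the standard parahoric subgroup, $U_J$ its prounipotent radical, $M_J=P_J/U_J$, and $W_J=\langle s_i:i\in J\rangle$. Then $I=P_\emptyset$ is an Iwahori subgroup. The maximal subsets are
\[J_0=\{1,2\},\qquad J_1=\{0,2\},\qquad J_2=\{0,1\},\]
and the corresponding groups $M_J$ have types $G_2$, $A_1+\widetilde A_1$, $A_2$.

The irreducible constituents of the $M_J$-representation $\Ind_I^{P_J}(1)$ form the \emph{principal series}. They are indexed by $\Irr~W_J$; we write $\mu\mapsto\rho(\mu)$ and extend this notation additively. Thus $\rho(\triv)=1$, and $\rho(\sgn)=\St$ is the Steinberg character. For $K\subset J$ one has \cite{CIK}
\begin{equation}\label{e:iota}
\iota_K^J:=\Ind_{P_K}^{P_J}(1)=\sum_{\mu\in\Irr\,W_J}\dim(\mu^{W_K})\,\rho(\mu).
\end{equation}

\subsection{Iwahori fixed vectors}\label{s:hecke} We recall the following from \cite{IM,Bo}. The Hecke algebra $\CH(G,I)$ is generated by invertible elements $T_0,T_1,T_2$, which satisfy the braid relations and $(T_i+1)(T_i-q)=0$. For a smooth representation $\pi$, the operator $(T_i+1)/(q+1)$ projects $\pi^I$ onto $\pi^{P_{\{i\}}}$. If $\pi$ is irreducible, then $\pi^I$ is either zero or a simple module which determines $\pi$. The character $T_0,T_1,T_2\mapsto-1$ corresponds to the Steinberg representation $\St_G$.

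\section{Unipotent representations}\label{s:unip}

\subsection{Finite groups} For a finite group $\Gamma$, let $M(\Gamma)$ be the set of conjugacy classes of pairs $(x,\sigma)$ with $x\in\Gamma$ and $\sigma\in\Irr~Z_\Gamma(x)$. Lusztig's Fourier matrix \cite{orange} is
\begin{equation}\label{e:pairing}
\{(x,\sigma),(y,\tau)\}=\frac1{|Z_\Gamma(x)||Z_\Gamma(y)|}\sum_{g\in\Gamma,\ gyg^{-1}\in Z_\Gamma(x)}\sigma(gyg^{-1})\,\overline{\tau(g^{-1}xg)}.
\end{equation}
Replacing $g$ by $g^{-1}$ shows that it is hermitian. Call a function $f$ on $M(\Gamma)$ \emph{invariant} if $\sum_{m'}\{m,m'\}f(m')=f(m)$ for all $m$.

\begin{lemma}\label{l:fixed}
For every finite $\Gamma$-set $Y$, the function $f_Y(x,\sigma)=\langle\sigma,\bC[Y^x]\rangle_{Z_\Gamma(x)}$ is invariant.
\end{lemma}

\begin{proof}
For $z\in Z_\Gamma(y)$, we have $\sum_\tau f_Y(y,\tau)\overline{\tau(z)}=|Y^y\cap Y^z|$. Multiply \eqref{e:pairing} by $f_Y(y,\tau)$ and sum over $\tau$, and then over representatives $y$ of the conjugacy classes. Each $h\in Z_\Gamma(x)$ equals $gyg^{-1}$ for one such $y$ and $|Z_\Gamma(y)|$ elements $g$. The total is therefore
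\[\frac1{|Z_\Gamma(x)|}\sum_{h\in Z_\Gamma(x)}\sigma(h)\,|Y^h\cap Y^x|=f_Y(x,\sigma).\qedhere\]
\end{proof}

From now on $\Gamma=S_3$. Let $g_2,g_3\in\Gamma$ have orders $2,3$, and let $r$ be the two-dimensional irreducible character of $\Gamma$. Taking for $Y$ a point and the set $\{1,2,3\}$, we obtain the invariant functions
\begin{equation}\label{e:ab}
\begin{aligned}
a&=\text{the indicator function of }\{(1,1),\ (g_2,1),\ (g_3,1)\},\\
b&=\text{the indicator function of }\{(1,1),\ (1,r),\ (g_2,1)\}.
\end{aligned}
\end{equation}

\subsection{The reductive quotients}\label{s:finite} Let $R_u(M_J)$ be the complex span of the irreducible unipotent characters of $M_J$. We recall these characters and the Fourier transform $\FT$ of $R_u(M_J)$ from \cite{orange} and \cite[Chapter 13]{Ca}, with the labels used in \cite{CO}.

For $J=J_1,J_2$, all unipotent characters lie in the principal series, and $\FT$ is the identity. The $\iota_K^J$, $K\subset J$, span $R_u(M_J)$. Indeed, by \eqref{e:iota} they correspond to $\triv$, $\triv+\refl$, $\triv+2\,\refl+\sgn$ in type $A_2$, and to the four tensor products formed from $\triv$ and $\triv+\sgn$ in type $A_1+\widetilde A_1$.

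For $J=J_0$, the unipotent characters are $1$, $\St$, and eight characters $\rho_m$, $m\in M(\Gamma)$. The transform fixes $1$ and $\St$, and $\FT(\rho_m)=\sum_{m'}\{m,m'\}\rho_{m'}$. Four of the $\rho_m$ are cuspidal, and the others are
\begin{equation}\label{e:labels}
\rho_{(1,1)}=\rho(\phi_{2,1}),\qquad \rho_{(1,r)}=\rho(\phi'_{1,3}),\qquad \rho_{(g_2,1)}=\rho(\phi_{2,2}),\qquad \rho_{(g_3,1)}=\rho(\phi''_{1,3}).
\end{equation}
Here $\phi_{2,1}$ is the reflection representation of $W_0$, and $\phi_{2,2}$ is the two-dimensional irreducible representation of $W_0/\{\pm1\}\cong S_3$. The linear characters $\phi'_{1,3}$ and $\phi''_{1,3}$ send $(s_1,s_2)$ to $(-1,1)$ and $(1,-1)$, respectively. Each $s_i$ fixes exactly a line in $\phi_{2,1}$ and in $\phi_{2,2}$, so \eqref{e:iota} becomes
\begin{equation}\label{e:perm}
\iota^{J_0}_{\{1\}}=1+\sum_m a(m)\rho_m,\qquad \iota^{J_0}_{\{2\}}=1+\sum_m b(m)\rho_m,\qquad \iota^{J_0}_\emptyset=1+\St+\sum_m (a+b)(m)\rho_m.
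\end{equation}

\subsection{The $p$-adic group}\label{s:padic} The irreducible tempered unipotent representations of $G$ are parameterized in \cite{KL,L-cl} by conjugacy classes of pairs $(xn,\sigma)$. Here $x\in G^\vee$ is compact and semisimple, $n\in Z_{G^\vee}(x)$ is unipotent, and $\sigma$ is an irreducible representation of the component group $A_{xn}$ of $Z_{G^\vee}(xn)$. Let $W_x\subset W_0$ be the Weyl group of the connected group $Z_{G^\vee}(x)$, and let $\CB_x^n$ be the variety of Borel subgroups of $Z_{G^\vee}(x)$ containing $n$. We normalize the Springer action of $W_x$ on $H^*(\CB_x^n)$ so that $H^0$ is trivial. The parameters enter the proof through the following general property of the Kazhdan--Lusztig construction.

\begin{theorem}[{\cite{KL}, see \cite[Section 8]{Re}}]\label{t:KL}
If $\pi$ is the tempered representation with parameter $(xn,\sigma)$, then the principal series part of the $M_{J_0}$-representation $\pi^{U_{J_0}}$ is $\rho(\sgn\otimes E)$, where
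\[E=\Ind_{W_x}^{W_0}\Hom_{A_{xn}}(\sigma,H^*(\CB_x^n)).\]
\end{theorem}

Now fix $n$ in the subregular class $G_2(a_1)$. The reductive part of $Z_{G^\vee}(n)$ is $\Gamma=S_3$, and $A_{xn}=Z_\Gamma(x)$ for $x\in\Gamma$. The centralizers of $g_2$ and $g_3$ in $G^\vee$ have types $A_1+\widetilde A_1$ and $A_2$ (long roots), and $n$ is regular in both. The cohomology of the subregular Springer fiber, as a representation of $W_0\times\Gamma$, is
\begin{equation}\label{e:springer}
H^0(\CB_1^n)=\triv\boxtimes1,\qquad H^2(\CB_1^n)=\phi_{2,1}\boxtimes1+\phi''_{1,3}\boxtimes r,
\end{equation}
and zero in other degrees; see \cite{Sp} or \cite[\S13.3]{Ca}. (The linear character in $H^2$ is $-1$ on the long reflections of $G^\vee$. Our primes refer to $G$, so they are opposite to those in a table written for $G^\vee$.)

For $m=(x,\sigma)\in M(\Gamma)$, let $\pi_m$ be the square integrable representation with parameter $(xn,\sigma)$. When $\rho_m$ is cuspidal, the parameterization is defined, as in \cite{CO}, by
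\begin{equation}\label{e:cusp}
\pi_m=\text{c-ind}_{P_{J_0}}^G(\rho_m).
\end{equation}
Let $\mathcal R$ be the complex span of $\St_G$ and the eight $\pi_m$. Define $\FT^\vee:\mathcal R\to\mathcal R$ by
\[\FT^\vee(\St_G)=\St_G,\qquad \FT^\vee(\pi_m)=\sum_{m'}\{m,m'\}\pi_{m'}.\]

\subsection{The elliptic restriction map}\label{s:ell} For a unipotent representation $\pi$, let $\res_J(\pi)$ be the character of $M_J$ on $\pi^{U_J}$; it belongs to $R_u(M_J)$ by \cite{MP}. Frobenius reciprocity gives
\begin{equation}\label{e:frob}
\langle\res_J(\pi),\iota_K^J\rangle_{M_J}=\dim\pi^{P_K},\qquad K\subset J.
\end{equation}
Let $\overline R_u(M_J)_\el\subset R_u(M_J)$ be the orthogonal complement of the properly parabolically induced characters, and let $\proj_J$ be the orthogonal projection onto it.

The objects in \eqref{diagram} are defined in \cite{CO} as follows. The space $\overline R_u(G)_\el$ consists of the virtual unipotent representations modulo the properly parabolically induced ones. The classification identifies it with $\mathcal R$, and $\FT^\vee_{u,\el}$ is by definition $\FT^\vee$. The space $\overline\CH(G)^\el_u$ of pseudocoefficients is identified, via extension by zero, with $\bigoplus_{J}\overline R_u(M_J)_\el$, where $J$ runs over $J_0,J_1,J_2$. By definition, $\FT_{u,\el}$ acts by $\FT$ on each summand, and
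\[\res_{u,\el}=(\proj_J\circ\,\res_J)_J.\]
This map may be evaluated on any representative of an elliptic class: by Mackey's formula, for maximal $J$ the map $\res_J$ takes a properly induced representation to a sum of properly induced ones (see for example \cite[\S2.3]{ACR2}). We use the representatives in $\mathcal R$.

\section{The nonabelian Fourier transform for $G_2$}\label{s:main}

\subsection{The hyperspecial vertex}

\begin{proposition}\label{p:hyper}
We have $\res_{J_0}(\pi_m)=\rho_m+a(m)\St$ for all $m\in M(\Gamma)$, and $\res_J(\St_G)=\St$ for all maximal $J$.
\end{proposition}

\begin{proof}
Suppose that $\rho_{m'}$ is cuspidal and $\pi$ is irreducible. By \eqref{e:cusp} and Frobenius reciprocity, the multiplicity of $\rho_{m'}$ in $\res_{J_0}(\pi)$ is $\dim\Hom_G(\pi_{m'},\pi)$, which is $1$ if $\pi=\pi_{m'}$ and $0$ otherwise. So only the principal series parts remain to be found. For $\St_G$, this part is $\St$ by subsection \ref{s:hecke}.

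For $\pi_m$, apply Theorem \ref{t:KL}. If $x=1$, then \eqref{e:springer} gives $E=\triv+\phi_{2,1}$ for $\sigma=1$, $E=\phi''_{1,3}$ for $\sigma=r$, and $E=0$ for the sign character. If $x\ne1$, then $\CB_x^n$ is a point, so $E=\bC[W_0/W_x]$ for $\sigma=1$ and $E=0$ otherwise. The subgroup $W_{g_2}$ has index $3$ and contains $-1$, while $W_{g_3}=\ker\phi'_{1,3}$. The two permutation representations are thus $\triv+\phi_{2,2}$ and $\triv+\phi'_{1,3}$. Tensoring with $\sgn$ fixes $\phi_{2,1}$ and $\phi_{2,2}$ and exchanges $\phi'_{1,3}$ with $\phi''_{1,3}$. The formula now follows from \eqref{e:labels} and \eqref{e:ab}.
\end{proof}

\subsection{Parahoric fixed vectors}

\begin{proposition}\label{p:dim}
For every $K\subsetneq\{0,1,2\}$, the function $m\mapsto\dim\pi_m^{P_K}$ is invariant. More precisely, it equals $2a+b$, $a$, $a$, $b$ for $K=\emptyset$, $\{0\}$, $\{1\}$, $\{2\}$, respectively, and it is zero for maximal $K$.
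\end{proposition}

\begin{proof}
Put $V=\pi_m^I$ and $V_i=(T_i+1)V=\pi_m^{P_{\{i\}}}$. Pairing the formula of Proposition \ref{p:hyper} with \eqref{e:perm} and using \eqref{e:frob}, we get
\[\dim V_1=a(m),\qquad \dim V_2=b(m),\qquad \dim V=2a(m)+b(m).\]
The relation $T_0T_1T_0=T_1T_0T_1$ shows that $T_0$ and $T_1$ are conjugate, so $\dim V_0=a(m)$ as well.

The subspace $V'=V_0+V_1+V_2$ is a submodule, since $T_iv=(T_i+1)v-v\in V'$ for $v\in V'$. If $V\neq0$, then $V$ is simple, and $V'\ne0$ because $\pi_m\ne\St_G$. Hence $V=V_0+V_1+V_2$ in all cases. The dimensions of the three summands add up to $\dim V$, so the sum is direct. Consequently $\pi_m^{P_{\{i,j\}}}\subset V_i\cap V_j=0$ for $i\ne j$.
\end{proof}

\begin{example}
Although we do not need them, the other restrictions can be read off from Proposition \ref{p:dim} and \eqref{e:frob}:
\begin{align*}
\res_{J_1}(\pi_m)&=a(m)\,\big(\St+\rho(\triv_0\otimes\sgn_2)\big)+b(m)\,\rho(\sgn_0\otimes\triv_2),\\
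\res_{J_2}(\pi_m)&=a(m)\,\rho(\refl)+b(m)\,\St.
\end{align*}
Together with Proposition \ref{p:hyper}, this recovers the restriction table of \cite{CO}.
\end{example}

\subsection{The commutative diagram} Part (2) below is the main theorem of \cite{CO}.

\begin{theorem}
Let $G=G_2(\mathsf k)$.
\begin{enumerate}
\item For every maximal $J$, we have $\res_J\circ\FT^\vee=\FT\circ\res_J$ on $\mathcal R$.
\item The diagram \eqref{diagram} is commutative.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Both sides send $\St_G$ to $\St$. For $J=J_0$, Proposition \ref{p:hyper} and the invariance of $a$ give
\[\res_{J_0}(\FT^\vee\pi_m)=\sum_{m'}\{m,m'\}\big(\rho_{m'}+a(m')\St\big)=\FT(\rho_m)+a(m)\St=\FT(\res_{J_0}\pi_m).\]
Let $J=J_1$ or $J_2$. By \eqref{e:frob} and Proposition \ref{p:dim}, for every $K\subset J$,
\[\langle\res_J(\FT^\vee\pi_m),\iota_K^J\rangle_{M_J}=\sum_{m'}\{m,m'\}\dim\pi_{m'}^{P_K}=\dim\pi_m^{P_K}=\langle\res_J(\pi_m),\iota_K^J\rangle_{M_J}.\]
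The $\iota_K^J$ span $R_u(M_J)$, and $\FT$ is the identity on this space. This proves (1).

(2) Let $J$ be maximal. A proper Levi subgroup of $M_J$ has semisimple rank at most one, so its only unipotent characters are the trivial and Steinberg characters. Hence $\ker\proj_J$ is spanned by the $\iota_K^J$ with $K\subsetneq J$. These are fixed by $\FT$. This is clear for $J_1$ and $J_2$. For $J_0$ it follows from \eqref{e:perm}, because $a$ and $b$ are real and invariant and the Fourier matrix is hermitian. Being self-adjoint, $\FT$ therefore preserves $\overline R_u(M_J)_\el$ and commutes with $\proj_J$. Applying $\proj_J$ to (1) for the three maximal $J$ gives
\[\res_{u,\el}\circ\FT^\vee_{u,\el}=\FT_{u,\el}\circ\res_{u,\el}.\qedhere\]
\end{proof}

\begin{thebibliography}{ACR2}

\bibitem[ACR1]{ACR1} A.-M. Aubert, D. Ciubotaru, B. Romano, \emph{A nonabelian Fourier transform for tempered unipotent representations}, arXiv:2106.13969.

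\bibitem[ACR2]{ACR2} A.-M. Aubert, D. Ciubotaru, B. Romano, \emph{A nonabelian Fourier transform for tempered unipotent representations, II}, arXiv:2606.14485.

\bibitem[Bo]{Bo} A. Borel, \emph{Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup}, Invent. Math. \textbf{35} (1976), 233--259.

\bibitem[Ca]{Ca} R.W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[Ci]{Ci} D. Ciubotaru, \emph{The nonabelian Fourier transform for elliptic unipotent representations of exceptional $p$-adic groups}, arXiv:2006.13540.

\bibitem[CO]{CO} D. Ciubotaru, E. Opdam, \emph{On the elliptic nonabelian Fourier transform for unipotent representations of $p$-adic groups}, arXiv:1604.00604.

\bibitem[CIK]{CIK} C.W. Curtis, N. Iwahori, R. Kilmoyer, \emph{Hecke algebras and characters of parabolic type of finite groups with $(B,N)$-pairs}, Publ. Math. IH\'ES \textbf{40} (1971), 81--116.

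\bibitem[IM]{IM} N. Iwahori, H. Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES \textbf{25} (1965), 5--48.

\bibitem[KL]{KL} D. Kazhdan, G. Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. \textbf{87} (1987), 153--215.

\bibitem[Lu1]{L-ex} G. Lusztig, \emph{Some examples of square integrable representations of semisimple $p$-adic groups}, Trans. Amer. Math. Soc. \textbf{277} (1983), 623--653.

\bibitem[Lu2]{orange} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Studies \textbf{107}, Princeton Univ. Press, 1984.

\bibitem[Lu3]{L-cl} G. Lusztig, \emph{Classification of unipotent representations of simple $p$-adic groups}, Internat. Math. Res. Notices (1995), no. 11, 517--589.

\bibitem[MW]{MW} C. M\oe glin, J.-L. Waldspurger, \emph{Paquets stables de repr\'esentations temp\'er\'ees et de r\'eduction unipotente pour $SO(2n+1)$}, Invent. Math. \textbf{152} (2003), 461--623.

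\bibitem[MP]{MP} A. Moy, G. Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. \textbf{71} (1996), 98--121.

\bibitem[Re]{Re} M. Reeder, \emph{Formal degrees and $L$-packets of unipotent discrete series representations of exceptional $p$-adic groups}, J. Reine Angew. Math. \textbf{520} (2000), 37--93.

\bibitem[Sp]{Sp} T.A. Springer, \emph{Trigonometric sums, Green functions of finite groups and representations of Weyl groups}, Invent. Math. \textbf{36} (1976), 173--207.

\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{Repr\'esentations de r\'eduction unipotente pour $SO(2n+1)$, I: une involution}, J. Lie Theory \textbf{28} (2018), 381--426.

\end{thebibliography}

\end{document}
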